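# Accuracy of truncated generalized Gibbs ensembles in a nonintegrable system with local symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chain of hard-core bosons with $L$ local $\mathbb Z_2$ symmetries introduced by Hamazaki, Ikeda and Ueda. Thermalization within its symmetry sectors leads to an ensemble with $2^{L+1}$ parameters, which was conjectured to agree with the generalized Gibbs ensemble (GGE) on single-layer observables. We prove that if products of the symmetries are kept up to range $r$, the single-layer error in the thermodynamic limit lies between $e^{-Cr}$ and $Ce^{-cr}$. The conjecture is therefore false, and a range of order $\ln(1/\epsilon)$ is necessary and sufficient for accuracy $\epsilon$. It follows, without any thermalization hypothesis, that no GGE of finite range describes the stationary states of all layer-product initial states. If only $F$ layers are symmetric, the error of the canonical ensemble is of order $F/L$, up to a finite-size term. Hence a subextensive number of local symmetries leaves the canonical ensemble valid for layer averages.

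## I. Introduction

An ensemble for the stationary state of an isolated quantum system must take its conserved quantities into account. For integrable systems this leads to the generalized Gibbs ensemble (GGE) [2], and one must then decide which quantities to keep. Fagotti and Essler introduced GGEs truncated by range, and found that the discarded charges have exponentially small local effects in the transverse-field Ising chain [3]. In the XXZ chain the strictly local charges do not suffice [4], and quasilocal ones are needed [5].

Hamazaki, Ikeda and Ueda [1] raised the same issue for a nonintegrable chain of $L$ layers, each with a conserved parity. Their numerics on small systems favor the GGE over the canonical ensemble, and support the eigenstate thermalization hypothesis (ETH) within symmetry sectors. From the ETH they derived a restricted GGE (rGGE), which contains all products of the conserved quantities. They conjectured that the products can be dropped for observables supported in one layer. They also asked how far the rGGE can be truncated, and what happens when the number of symmetries is subextensive. The rigorous theory of Ref. [6] does not cover this setting, since it assumes translation invariance, nondegenerate gaps and a fixed number of chemical potentials.

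A superposition of symmetry sectors acts as quenched disorder [7]. From this viewpoint, the truncated GGEs are the constrained annealed approximations of Morita [8]. These have been developed for classical disordered systems, including chains [9], and are known not to improve the annealed phase boundary of pinning models [10]. We need a different kind of statement: bounds from both sides on the error of local quantum observables.

In this paper, we disprove the conjecture and answer both questions, for the model and the disorder distribution of Ref. [1]. We show that the truncation error decays exponentially with the range, and no faster. We also show that the error of the canonical ensemble is proportional to the density of local symmetries. These comparisons between ensembles use no unproven hypothesis.

Section II defines the model. Section III states the result on truncation and its consequence for the dynamics. Sections IV and V prove the upper and lower bounds. Section VI treats an arbitrary number of symmetries, and Sec. VII concludes. The proofs of five lemmas are given in the appendices.

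## II. A layered model with local symmetries

Hard-core bosons occupy the sites $(s,l)$ of an open chain of triangles, with $s=\mathrm{L,M,R}$ and $1\le l\le L$. The Hamiltonian is
$$
H=-\sum_{l=1}^{L}(g_lX_l+t_lY_l)-\sum_{l=1}^{L-1}J_l\,(b^\dagger_{\mathrm Ml}b_{\mathrm M,l+1}+\mathrm{H.c.}), \tag{1}
$$
where
$$
X_l=b^\dagger_{\mathrm Ml}B_l+\mathrm{H.c.},\qquad B_l=b_{\mathrm Ll}+b_{\mathrm Rl},\qquad Y_l=b^\dagger_{\mathrm Ll}b_{\mathrm Rl}+\mathrm{H.c.}
$$
The couplings $g_l,t_l,J_l$ are independent and uniform on $[\frac12,\frac32]$. An overline denotes the average over them.

The particle number $N$ is conserved. So is each swap $P_l$ of the pair of sites $(\mathrm L,l)$ and $(\mathrm R,l)$. The eigenvalues $q=(q_l)\in\{\pm1\}^L$ label the sectors. If $q_l=-1$, the pair is a singlet holding one boson, and $X_l$ vanishes. If $q_l=+1$, the pair is a triplet.

We work at $1/3$-filling, $N=L$. In case A of Ref. [1], the bosons start on the sites $(\mathrm L,l)$:
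$$
|\psi^{\mathrm A}\rangle=2^{-L/2}\sum_q|\psi_q\rangle,\qquad 
|\psi_q\rangle=\prod_l\frac{b^\dagger_{\mathrm Ll}+q_lb^\dagger_{\mathrm Rl}}{\sqrt2}|0\rangle . \tag{2}
$$
The component $\psi_q$ has energy $E_q=-\sum_lt_lq_l$, and $\psi^{\mathrm A}$ has energy zero. In case B, the bosons start on the sites $(\mathrm M,l)$. That state lies in one sector, where the GGE and the rGGE coincide. We therefore consider case A until Sec. VI.

Throughout, $c$, $C$ and $\alpha$ are positive constants that may change from line to line. They do not depend on the system size, the range $r$, the number of symmetries or the couplings. We write $S(\cdot)$ for entropy and $S(\cdot\|\cdot)$ for relative entropy.

## III. Truncated ensembles and their accuracy

Let $\gamma_q$ be the state of maximal entropy in sector $q$ with $N=L$ and mean energy $E_q$. The rGGE of Ref. [1] reproduces the weight and the energy of every sector, so
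$$
\rho_{\rm rGGE}=2^{-L}\sum_q\gamma_q . \tag{3}
$$

Call a nonempty set $A$ of layers *short* if it lies within $r$ consecutive layers. The GGE of range $r$ is the following state on the space $N=L$:
$$
\rho^{(r)}\propto\exp\Big(-\tilde\beta H-\sum_{A\ \rm short}\lambda_A\prod_{l\in A}P_l\Big). \tag{4}
$$
It maximizes the entropy when $H$ and the short products have their initial expectation values, all of which are zero. The GGE of Ref. [1] is $\rho^{(1)}$. We also write $\rho^{(\infty)}=\rho_{\rm rGGE}$.

Let $\rho|_l$ be the reduced state of layer $l$. We measure errors by
$$
d(\rho,\rho')=\frac1L\sum_l\big\|\rho|_l-\rho'|_l\big\|_1,\qquad
\delta X(\rho,\rho')=\frac1L\sum_l\big|\mathrm{Tr}(\rho-\rho')X_l\big| . \tag{5}
$$
The first quantity tests all single-layer observables. The second tests only the intralayer hopping, and $\delta X\le\sqrt2\,d$.

**Theorem 1.** *For every $r\ge1$,*
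$$
\limsup_{L\to\infty}\overline{d(\rho^{(r)},\rho_{\rm rGGE})}\le Ce^{-cr}, \tag{6}
$$
$$
\liminf_{L\to\infty}\overline{\delta X(\rho^{(r)},\rho_{\rm rGGE})}\ge e^{-Cr}. \tag{7}
$$

At $r=1$, Eq. (7) disproves the conjecture.

The theorem also constrains the unitary dynamics. Let $\rho_{\rm d}^{\mathrm A}$ and $\rho_{\rm d}^q$ be the infinite-time averages of the states evolved from $\psi^{\mathrm A}$ and $\psi_q$. The state $\psi_q$ has definite parities, so its GGE of any range is $\gamma_q$. The mean error of these GGEs is
$$
\Theta_L=2^{-L}\sum_q\overline{\delta X(\rho^q_{\rm d},\gamma_q)} .
$$

**Corollary.** *For every $r\geq1$,*
$$
\liminf_{L\to\infty}\Big[\overline{\delta X(\rho^{\mathrm A}_{\rm d},\rho^{(r)})}+\Theta_L\Big]\ge e^{-Cr}.
$$
*If $\Theta_L\to0$, all limit points of $\overline{\delta X(\rho^{\mathrm A}_{\rm d},\rho^{(r)})}$ lie between $e^{-Cr}$ and $Ce^{-cr}$.*

*Proof.* Both $H$ and $X_l$ commute with all the parities, so $\mathrm{Tr}\rho_{\rm d}^{\mathrm A}X_l=2^{-L}\sum_q\mathrm{Tr}\rho_{\rm d}^qX_l$. Hence $\overline{\delta X(\rho^{\mathrm A}_{\rm d},\rho_{\rm rGGE})}\le\Theta_L$. Both claims follow from Theorem 1 and the triangle inequality. ∎

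Whether or not the ETH holds, the GGE of range $r$ thus fails either for case A or for a nonvanishing fraction of the states $\psi_q$.

## IV. Convergence of the truncated ensembles: upper bound

In this section, we pass to ensembles with a chemical potential and prove Eq. (6). For $y=(\beta,\mu)$, put $K=\beta H-\mu N$. Let $\omega_q\propto e^{-K}$ be the Gibbs state of sector $q$, with no restriction on $N$, and let
$$
\Phi(q)=\ln\mathrm{Tr}_q\,e^{-K}.
$$
In Lemmas 1, 2 and 4, $y$ lies in a fixed bounded set, and the couplings may be any real numbers in $[-2,2]$.

**Lemma 1** (Appendix A). *We have $\Phi=\sum_I\Phi_I$, where $I$ runs over intervals of layers. Each $\Phi_I$ depends only on the parities and couplings inside $I$, and $|\Phi_I|\le Ce^{-c|I|}$.*

Let $\mathcal F_r$ be the span of the constants and the functions $q_A=\prod_{l\in A}q_l$ with $A$ short. Call a distribution $\pi(q)$ *admissible* if its marginal on any $r$ consecutive layers is uniform. For $r=\infty$, only the uniform distribution is admissible. Define
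$$
\Omega_r(y)=\max_{\pi\ \rm admissible}\big[S(\pi)+\mathbb E_\pi\Phi\big]. \tag{8}
$$
By strict concavity, the maximizer is the unique admissible distribution of the form $\pi\propto e^{\Phi+u}$ with $u\in\mathcal F_r$. With this $\pi$, set
$$
\sigma_r^y=\sum_q\pi(q)\,\omega_q\ \propto\ e^{-K+u(P)} . \tag{9}
$$
In particular, $\sigma^y_\infty=2^{-L}e^{-K-\Phi(P)}$. By Lemma 1, this is a GGE whose multi-parity terms decay exponentially with their range.

**Lemma 2** (Appendix B). *For $1\le r\le\infty$ and any state $\rho$ that commutes with all $P_l$,*
$$d(\rho,\sigma_r^y)^2\le C\,S(\rho\|\sigma^y_r)/L .$$

**Lemma 3** (Appendix C). *For each fixed $r\le\infty$ there are nonrandom $y_r=(\beta_r,\mu_r)$, depending on $L$, such that $|y_r|\le C$ and*
$$\overline{S(\rho^{(r)}\|\sigma_r^{y_r})}=o(L).$$
*Moreover, $|\beta_\infty|\ge c$.*

*Proof of Eq. (6).* Put $\sigma=\sigma_\infty^{y_\infty}$. The states $\rho^{(r)}$ and $\rho^{(\infty)}$ give the same expectation values to $H$, to $N$, and to every $\Phi_I(P)$ with $|I|\le r$. Also $S(\rho^{(r)})\ge S(\rho^{(\infty)})$, because $\rho^{(\infty)}$ satisfies the constraints that define $\rho^{(r)}$. Therefore
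$$
\begin{aligned}
S(\rho^{(r)}\|\sigma)-S(\rho^{(\infty)}\|\sigma)
&=S(\rho^{(\infty)})-S(\rho^{(r)})+\mathrm{Tr}(\rho^{(r)}-\rho^{(\infty)})\Phi(P)\\
&\le2\sum_{|I|>r}\|\Phi_I\|_\infty\le CLe^{-cr}.
\end{aligned}
$$
Lemmas 2 and 3 now give $\overline{d(\rho^{(r)},\sigma)}\le Ce^{-cr}+o(1)$ and $\overline{d(\rho^{(\infty)},\sigma)}=o(1)$. ∎

## V. Failure at every finite range: lower bound

In this section, we prove Eq. (7). The idea is that the error is analytic in the couplings. If it is small for the physical couplings, it remains small when a few of them are switched off. This isolates a finite cluster, for which the error can be bounded from below.

**Lemma 4** (Appendix D). *Let $x$ denote any $j$ of the couplings, and fix the others. Then $\mathrm{Tr}\,\sigma_r^yX_l$ extends to a holomorphic function of $x$, bounded by $C$, on the complex $\delta$-neighborhood of $[0,\frac32]^j$ in the maximum norm. The constants $\delta>0$ and $C$ may depend on $j$, but not on $r\le\infty$, $l$ or $L$.*

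We use the following standard form of propagation of smallness. Let $U\subset\mathbb C^j$ be a product of bounded convex planar domains, $Q\subset U$ a closed real cube, and $U'\subset U$ compact. There are $C$ and $\alpha\in(0,1)$, depending only on these sets, such that
$$
\sup_{U'}|f|\le CM^{1-\alpha}\Big(\int_Q|f|\Big)^{\alpha} \tag{10}
$$
whenever $f$ is holomorphic and $|f|\le M$ on $U$. To see this, use Cauchy's bound on the gradient to pass from the integral to the supremum over $Q$. Then apply the two-constants theorem [11] to one variable at a time.

Next, consider an isolated chain of $n\geq2$ layers whose interior parities are all $-1$. Let $Z_{q_1q_n}=e^{\Phi(q)}$. The interaction between the end parities is
$$
R_n=\ln\frac{Z_{++}Z_{--}}{Z_{+-}Z_{-+}} . \tag{11}
$$

**Lemma 5** (Appendix E). *Let $|y|\le C$ and $|\beta|\ge c$. There is a constant $j_0$ such that, for every $r$, some $n$ with $r<n\le r+j_0$ satisfies $\overline{|R_n|}\ge e^{-Cn}$.*

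*Proof of Eq. (7).* Write $y=y_\infty=(\beta,\mu)$ and $y'=y_r=(\beta',\mu')$, and define
$$
e_l=\mathrm{Tr}(\sigma_r^{y'}-\sigma_\infty^y)X_l .
$$
By Lemmas 2 and 3, it suffices to bound $L^{-1}\sum_l\overline{|e_l|}$ from below. Take $n$ from Lemma 5 and put $j=n-r\le j_0$. We show that
$$
\eta\equiv\sum_{i=l}^{l+j-1}\overline{|e_i|}\ge e^{-Cr}\qquad(2\le l\le L-n). \tag{12}
$$
Summing over $l$ then gives Eq. (7).

*Step 1: $y'$ is close to $y$.* The particle-hole transformation fixes $H$, $P_l$ and $X_l$, and reverses the chemical potential. We may thus assume that $\mu$ and $\mu'$ have the same sign.

At $J_{l-1}=J_l=t_l=0$, layer $l$ is isolated and $q_l$ is uniformly distributed. The triplet block has partition function $1+e^{3\mu}+2(e^\mu+e^{2\mu})\cosh(\sqrt2\beta g_l)$. Hence, for any range,
$$
\begin{aligned}
\mathrm{Tr}\,\sigma^yX_l&=\frac{2^{-1/2}\sinh(\sqrt2\beta g_l)}{\cosh\mu-\frac12+\cosh(\sqrt2\beta g_l)}\\
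&=ag_l+\frac{a^3}{3}\Big[(\cosh\mu-1)^2-\frac94\Big]g_l^3+\cdots,
\end{aligned} \tag{13}
$$
where $a=\beta/(\cosh\mu+\frac12)$.

Apply Lemma 4 and Eq. (10) to $e_l$ as a function of $(J_{l-1},J_l,t_l,g_l)$, with $Q=[\frac12,\frac32]^4$. Average over the other couplings using Jensen's inequality. This shows that the functions (13) for $y$ and $y'$ differ by at most $C\eta^\alpha$ on the disc $|g_l|\le\delta/2$. By Cauchy's estimate, the same holds for the two displayed coefficients. Since $|a|\ge c$, we obtain, with a smaller $\alpha$,
$$
|y-y'|\le C\eta^\alpha . \tag{14}
$$

*Step 2: an upper bound for a cluster.* Now take $x=(J_{l-1},J_{l+n-1},g_l,\dots,g_{l+j-1})$, and let
$$
\Xi=\sum_{i=l}^{l+j-1}\ \sup_{x\in[0,3/2]^{j+2}}|e_i| .
$$
The same argument gives $\overline\Xi\le C\eta^\alpha$.

Set the two $J$'s to zero, so that the $n$ layers starting at $l$ form an isolated cluster. Then $\Phi$ is a sum over three pieces of the chain. Replacing an admissible $\pi$ by the product of its three marginals keeps it admissible and does not lower its entropy. The maximizer in Eq. (8) therefore factorizes, and its middle factor solves the same problem for the cluster. Denote the corresponding maximum by $\Omega^{\rm cl}_r$, and put
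$$
G=\Omega^{\rm cl}_r(y)-\Omega^{\rm cl}_\infty(y),\qquad G'=\Omega^{\rm cl}_r(y')-\Omega^{\rm cl}_\infty(y).
$$
We have $|G-G'|\le Cn|y-y'|$. Since the maximizers are unique, for $l\le i<l+j$,
$$
\Big|\frac{\partial G'}{\partial g_i}\Big|=\big|\beta'\,\mathrm{Tr}\,\sigma_r^{y'}X_i-\beta\,\mathrm{Tr}\,\sigma_\infty^yX_i\big|\le C(\Xi+|y-y'|).
$$
When these $j$ couplings $g_i$ vanish, the first $j$ pairs decouple and only $r$ interacting parities remain. Then $\Phi\in\mathcal F_r$ on the cluster, so $G=0$. Integrating from this point to the physical couplings and using Eq. (14), we find
$$
\overline G\le Cn\,\eta^\alpha . \tag{15}
$$

*Step 3: a lower bound for the cluster.* Number its layers $1,\dots,n$. Let $\zeta(q)=q_1q_n$ if all interior parities are $-1$, and $\zeta(q)=0$ otherwise. For $|s|\le1$, the distribution $2^{-n}(1+s\zeta)$ is admissible, because no $r$ consecutive layers contain both ends.

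By $\ln(1+z)\le z$, its entropy is at least $n\ln2-2^{2-n}s^2$. Its mean of $\Phi$ exceeds the uniform mean by $2^{-n}sR_n$. Thus $G\ge2^{-n}(sR_n-4s^2)$. Lemma 1 gives $|R_n|\le C$, so we may take $s$ to be a small constant times $R_n$. Lemma 5 then yields
$$
\overline G\ge c\,2^{-n}\,\overline{R_n^2}\ge e^{-Cn}.
$$
Together with Eq. (15) and $n\le r+j_0$, this proves Eq. (12). ∎

## VI. Models with an arbitrary number of local symmetries

We turn to model (c) of Ref. [1]. In the layers $l>F$, the hoppings from M to L and from M to R are allowed to differ, so only $P_1,\dots,P_F$ are symmetries. The rGGE mixes the maximal-entropy states $\gamma_q$, $q\in\{\pm1\}^F$, with the initial weights and sector energies. In both cases A and B, these energies satisfy $|E_q|\le\frac32F$. The total energy is zero and $H$ is traceless, so $\rho_{\rm can}$ is the maximally mixed state with $N=L$.

**Theorem 2.** *Let $L\ge2$ and $0\le F\le L$, and let all couplings lie in $[\frac12,\frac32]$. In cases A and B,*
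$$
\frac{4F}{9L}\le d(\rho_{\rm rGGE},\rho_{\rm can})\le C\Big(\frac FL+\sqrt{\frac{\ln L}{L}}\Big). \tag{16}
$$
*The lower bound also holds at every time with the evolving state in place of $\rho_{\rm rGGE}$.*

In particular, the distance between the two ensembles vanishes if and only if $F=o(L)$.

*Proof.* In $\rho_{\rm can}$, the mean of $P_l$ is the probability that the two sites of the pair have equal occupations. This equals $1-4L/(9L-3)$, which lies in $[\frac7{15},\frac59]$. For $l\le F$, the conserved value of $P_l$ is $0$ in case A and $1$ in case B. This proves the lower bound.

For the upper bound we may assume $F\le cL$, since $d\le2$. Let $\tau$ be the product state in which each site is occupied with probability $\frac13$. It is proportional to the identity on the space $N=L$. Hence $\gamma_q$ minimizes $S(\cdot\|\tau)$ under its constraints.

We construct a competitor. Label the first $F$ layers by 1 and the rest by 2. Let $\varrho=\sum_k\varrho_k$ be the reduced state of $\gamma_q$ on part 1, decomposed by its particle number $k\le3F$. On part 2, start from the maximally mixed state with $L-k$ bosons. Then make each singly occupied pair symmetric or antisymmetric, independently, with probabilities $(1\pm s)/2$. Call the result $\chi_k$, and set $\gamma'=\sum_k\varrho_k\otimes\chi_k$.

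The energy of $\chi_k$ is $-sw_k\sum_{l>F}t_l$, where $w_k\ge c$ is the probability that a given pair is singly occupied. The bond between the parts contributes nothing, and part 1 contributes $O(F)$. Some $s$ with $|s|\le CF/L$ therefore gives $\gamma'$ the energy $E_q$.

Part 2 has $m=3(L-F)$ sites. By the standard lower bound on binomial probabilities, $\tau_2$ assigns probability at least $e^{-CF^2/L}/(m+1)$ to the particle number $L-k$. The bias costs at most $s^2$ in relative entropy per pair. Thus
$$
S(\chi_k\|\tau_2)\le\Delta\equiv CF^2/L+\ln(3L+1).
$$
Superadditivity of the relative entropy and the minimality of $\gamma_q$ give
$$
S(\varrho\|\tau_1)+\sum_{l>F}S\big(\gamma_q|_l\,\big\|\,\tau|_l\big)\le S(\gamma_q\|\tau)\le S(\gamma'\|\tau)\le S(\varrho\|\tau_1)+\Delta .
$$
By Pinsker's inequality, $d(\gamma_q,\tau)\le2F/L+\sqrt{2\Delta/L}$. By convexity the same bound holds for $\rho_{\rm rGGE}$. Its case $F=0$ applies to $\rho_{\rm can}$, and the triangle inequality completes the proof. ∎

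## VII. Conclusions and discussion

We have determined how far the rGGE can be truncated. The bosons mediate an interaction between the parities, and products of all ranges are needed to cancel it. Accuracy $\epsilon$ on single layers requires a range of order $\ln(1/\epsilon)$. That range also suffices, which reduces the number of parameters from $2^{L+1}$ to $L$ times a power of $1/\epsilon$. We have also shown that layer averages in the rGGE are canonical exactly when the number of local symmetries is subextensive.

These results do not conflict with the small-size data of Ref. [1]. We have not estimated the constants. The interaction (11) begins at order $\beta^{2n+2}$, so we expect the error of the GGE to be far below the finite-size effects seen there. Also, $\delta X$ takes absolute values layer by layer, so Eq. (7) does not exclude cancellations in an unweighted sum such as the momentum distribution.

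Thermalization within the sectors remains unproved. It is needed to transfer our upper bounds from the rGGE to the true stationary state. It is not needed for the first statement of the Corollary or for the lower bound in Theorem 2.

## Appendix A: Locality within each symmetry sector

In a sector, $K$ is a nearest-neighbor Hamiltonian on the chain of layers, with bounded terms and bounded local dimension. We use two known results for the Gibbs state $\omega\propto e^{-K}$ of such a chain. Neither requires translation invariance, and their constants depend only on these bounds.

(i) Correlations decay exponentially (Ref. [12], Corollary I.2). We need only the following weaker form. If $O$ and $O'$ act on intervals of at most $n$ layers at distance $\ell$, then
$$|\omega(OO')-\omega(O)\omega(O')|\le Ce^{Cn-c\ell}\|O\|\|O'\| .$$
In particular, a sum of $O(L)$ bounded nearest-neighbor terms, boundedly many per layer, has variance $O(L)$.

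(ii) Let $K'$ be $K$ with one bond removed, and let $\mathcal E=e^{-K'}e^{K}$. Define $\mathcal E_k$ in the same way, keeping only the terms within distance $k$ of that bond. Then $\|\mathcal E\|\le C$ and $\|\mathcal E-\mathcal E_k\|\le Ce^{-k}$ [13].

The Gibbs state of $K'$ is $\omega'(O)=\omega(O\mathcal E)/\omega(\mathcal E)$, and $\omega(\mathcal E)\ge e^{-\|K-K'\|}$. Suppose that $O$ lies at distance $\ell$ from the bond and acts on at most $2+\varepsilon\ell$ consecutive layers, where $\varepsilon$ is a small constant. Taking $k=\lfloor\varepsilon\ell\rfloor$ in (ii) and applying (i), we get
$$
|\omega'(O)-\omega(O)|\le Ce^{-c\ell}\|O\| . \tag{A1}
$$
In particular, let $O$ act on at most two adjacent layers. Removing a bond on each side shows that $\omega_q(O)$ is within $Ce^{-c\ell}\|O\|$ of a function of the parities within distance $\ell$ of $O$.

*Proof of Lemma 1.* Let $\Phi[a,b]$ be the logarithm of the partition function of layers $a,\dots,b$, taken to be zero if $a>b$. Define
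$$
\Phi_{[a,b]}=\Phi[a,b]-\Phi[a+1,b]-\Phi[a,b-1]+\Phi[a+1,b-1]. \tag{A2}
$$
These terms sum to $\Phi$. On the chain $[a,b]$, let $\mathcal E$ refer to the first bond. Then
$$\ln\omega(\mathcal E)=\Phi[a,a]+\Phi[a+1,b]-\Phi[a,b].$$
For $b\ge a+2$, the quantity (A2) is the change in this expression when the last bond is removed. Replace $\mathcal E$ by $\mathcal E_k$, with $k$ a small multiple of $b-a$, and apply Eq. (A1). This gives the exponential bound. ∎

## Appendix B: Distribution of the parities

Let $\pi\propto e^{\Phi+u}$ be the maximizer in Eq. (8). The estimates (B1)–(B4) are trivial for $r=\infty$, so let $r$ be finite.

Split $q$ into consecutive strings $(a,b,w)$, where $b$ has length $k\ge r-1$. No term of $u$ involves both $a$ and $w$. The terms of $\Phi$ that do so have total size $O(e^{-ck})$. Hence
$$
\pi(w|a,b)=\pi(w|b)\exp O(e^{-ck}). \tag{B1}
$$
Taking $k=r-1$ and using admissibility, we obtain
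$$
\pi(q_l|q_{<l})=\tfrac12\exp O(e^{-cr}). \tag{B2}
$$
Now let two initial strings $a,a'$ of equal length agree in their last $k\ge0$ entries, and let $w$ be the entire remainder. Then
$$
\pi(w|a)/\pi(w|a')=\exp O(e^{-ck}). \tag{B3}
$$
For $k\ge r-1$ this follows from Eq. (B1). Otherwise, use Eq. (B2) for the first $r-1$ entries of $w$ and Eq. (B1) for the rest. This gives the exponent $O(re^{-cr})$, which suffices.

We next show that if $|h|\le1$ and $h$ depends only on $q_{\ge l}$, then
$$
\big|\mathbb E_\pi[h|q_{\le m}]-\mathbb E_\pi h\big|\le2e^{-c(l-m)} . \tag{B4}
$$
We use a coupling argument of the type in Ref. [14]. Let $V_m$ be the oscillation of $\mathbb E_\pi[h|q_{\le m}]$. Couple the continuations of two initial strings maximally, in successive blocks of length $\ell$. By Eq. (B3), the first disagreement occurs in block $i+1$ with probability at most $p_i=1-\exp(-Ce^{-ci\ell})$. Thus, for $m<l$,
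$$V_m\le\sum_{i\ge0}p_iV_{m+(i+1)\ell}.$$
Choose a constant $\ell$ with $\sum_ip_i<1$, and then $\nu>0$ with $\sum_ip_ie^{\nu(i+1)\ell}\le1$. Downward induction on $m$ gives $V_m\le2e^{-\nu(l-m)}$, which proves Eq. (B4). The mirror images of these estimates also hold.

*Proof of Lemma 2.* Let $O=\sum_lO_l$, where the $O_l$ are bounded Hermitian nearest-neighbor terms that commute with the parities. Reveal the parities from left to right. By Eqs. (A1) and (B4), revealing $q_m$ changes the conditional mean of $\omega_q(O_l)$ by at most $Ce^{-c|l-m|}$. The martingale increments of $\omega_q(O)$ are therefore bounded. With $\sigma=\sigma_r^y$, the Azuma–Hoeffding bound gives
$$
\mathrm{Var}_\pi\,\omega_q(O)\le CL,\qquad \mathbb E_\pi e^{s\omega_q(O)}\le e^{s\,\mathrm{Tr}\sigma O+Cs^2L}. \tag{B5}
$$

For $|s|\le1$, the second derivative of $\ln\mathrm{Tr}_qe^{-K+sO}$ is at most the variance of $O$ in the corresponding Gibbs state. By Appendix A, this is $O(L)$. Hence
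$$
\mathrm{Tr}\,e^{\ln\sigma+sO}\le\mathbb E_\pi e^{s\omega_q(O)+Cs^2L}\le e^{s\,\mathrm{Tr}\sigma O+Cs^2L}.
$$
As in Ref. [15], the Gibbs variational principle turns this into
$$s\,\mathrm{Tr}(\rho-\sigma)O\le S(\rho\|\sigma)+Cs^2L.$$
Choose $O_l=\mathrm{sgn}(\rho|_l-\sigma|_l)$, so that the left side is $sL\,d(\rho,\sigma)$. Taking $s=d(\rho,\sigma)/2C$ completes the proof. ∎

## Appendix C: Equivalence of ensembles

*Proof of Lemma 3.* Put $\Lambda_r(y)=\Omega_r(y)-\mu L$. By Eq. (9) and the constraints on $\rho^{(r)}$,
$$
S(\rho^{(r)}\|\sigma_r^y)=\Lambda_r(y)-S(\rho^{(r)}). \tag{C1}
$$

*Choice of $y_r$.* We define two states $\phi_q^\pm$ by modifying each triplet layer of $\psi_q$. In $\phi_q^+$, the boson is moved to M, which raises the energy by at least $\frac12$. In $\phi_q^-$, it is put in the lowest one-boson state of the layer. This lowers the energy by $(t_l^2/4+2g_l^2)^{1/2}-t_l/2\ge\frac14$.

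The uniform mixtures of $\phi_q^+$ and of $\phi_q^-$ have $N=L$, and energies at least $L/4$ and at most $-L/8$, respectively. If we instead empty the triplet layers, or fill the M sites of the singlet layers, the mean particle number is $L/2$ or $3L/2$, and the energy is $O(L)$. Using these four mixtures as trial states in the Gibbs variational principle gives $\Lambda_r(y)\ge cL|y|$.

Since $\Lambda_r(0)\le L\ln8$, all minimizers of $\Lambda_r$ and of $\overline{\Lambda_r}$ satisfy $|y|\le C$. Let $y_r$ minimize $\overline{\Lambda_r}$.

For bounded $y$, changing one coupling changes $\Lambda_r$ by $O(1)$, so its variance is $O(L)$. It is also $CL$-Lipschitz in $y$. Thus $\sup_{|y|\le C}|\Lambda_r-\overline{\Lambda_r}|$ has mean $o(L)$, and so does $\Lambda_r(y_r)-\min\Lambda_r$. By Eq. (C1), it remains to show that, uniformly in the couplings,
$$
S(\rho^{(r)})\ge\min\Lambda_r-o(L). \tag{C2}
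$$
At a minimizer of $\Lambda_r$, the state $\sigma=\sum_q\pi(q)\omega_q$ has mean energy $0$, mean particle number $L$, and entropy $\min\Lambda_r$. We modify it so that it satisfies the constraints on $\rho^{(r)}$.

*Fixing the particle number.* Flipping the occupation of one M site changes $K$ by $O(1)$. The flipped state therefore has relative entropy $O(1)$ with respect to $\omega_q$. By monotonicity, the mean occupation $\nu$ of that site obeys $(1-2\nu)\ln[(1-\nu)/\nu]\le C$. Hence $c\le\nu\le1-c$.

Discard $k=\lceil L^{2/3}\rceil$ of the M sites, and measure the number $N'$ of bosons elsewhere. This measurement leaves the averaged reduced state unchanged. Refill the $k$ sites with $L-N'$ bosons. If this is impossible, replace the state by $\psi_q$.

The number $L-N'$ has mean in $[ck,(1-c)k]$. Its variance is $O(L)$ by Appendix A and Eq. (B5), so the refilling fails with probability $o(1)$. We obtain a state $\sum_q\pi(q)\omega_q'$ with $N=L$ and
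$$\mathbb E_\pi|\omega'_q(H)-\omega_q(H)|=o(L).$$
By the Fannes and Araki–Lieb inequalities, its entropy is at least $S(\sigma)-o(L)$.

*Fixing the energy.* For finite $r$, admix the uniform mixture of $\phi_q^+$ or of $\phi_q^-$, with weight $o(1)$, to make the energy exactly zero.

For $r=\infty$, both $\omega_q(H)$ and $E_q$ have mean zero and variance $O(L)$ under the uniform $\pi$. All but a fraction $o(1)$ of the sectors therefore have $|\omega'_q(H)-E_q|=o(L)$ and at least $L/3$ triplets. In these sectors, admix $\phi^\pm_q$ with weight $o(1)$ to reach $E_q$. In the others, use $\psi_q$.

In both cases, concavity shows that the entropy loss is $o(L)$. This proves Eq. (C2).

*The bound on $\beta_\infty$.* The disorder-averaged energy of $\sigma_\infty^y$ vanishes at $y_\infty$. At $\beta=0$ it equals
$$\frac L2\Big[1-\frac{e^\mu}{1+e^\mu+e^{2\mu}}\Big]\ge \frac L3 .$$
Its derivative in $\beta$ is minus an average of energy variances, and is thus $O(L)$. Hence $|\beta_\infty|\ge c$. ∎

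## Appendix D: Analytic dependence on the couplings

*Proof of Lemma 4.* For any operator $V$, the Dyson series and Hölder's inequality give
$$\|e^{-K-V}-e^{-K}\|_1\le(e^{\|V\|}-1)\,\mathrm{Tr}\,e^{-K}.$$
Hence $\omega_q(X_l)$ and the functions (A2) are holomorphic and bounded on a fixed complex neighborhood of $[0,\frac32]^j$. This settles the case $r=\infty$. By Lemma 1 and Eq. (10), the bound $|\Phi_I|\le Ce^{-c|I|}$ holds on a smaller complex neighborhood.

Now let $r$ be finite. Fix $x_0\in[0,\frac32]^j$, and let $\pi$ be the maximizer at $x_0$. We continue $\pi$ to complex $x$ by solving the admissibility conditions.

*The constraint operator.* Let $W_l$ be the set of layers $i$ with $l-r<i\le l$. A function $u\in\mathcal F_r$ without constant term is uniquely a sum $\sum_lu_l$, where $u_l$ depends only on $q_{W_l}$ and is odd in $q_l$. Put $\|u\|_*=\sum_l\|u_l\|_\infty$.

For a general function $h(q)$, put
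$$\|h\|_\circ=\inf\sum_A(1+|A|)\|h_A\|_\infty .$$
The infimum is over decompositions $h=\sum_Ah_A$, where $A$ runs over all sets of layers and $h_A$ depends only on the parities in $A$. This norm is submultiplicative, and $\|u\|_\circ\le(r+1)\|u\|_*$.

Define $\mathsf Th\in\mathcal F_r$ by letting $(\mathsf Th)_l$ be the part of $\mathbb E_\pi[h|q_{W_l}]$ that is odd in $q_l$. Since $\pi$ is admissible,
$$
\mathsf Th=\sum_{A\ \rm short}\mathbb E_\pi[hq_A]\,q_A . \tag{D1}
$$
Thus a distribution proportional to $\pi h$ is admissible exactly when $\mathsf Th=0$.

Apply Eq. (B4) to the variables on the right of $W_l$, and then its mirror image to those on the left. This gives
$$
\|(\mathsf Th_A)_l\|_\infty\le Ce^{-c\,\mathrm{dist}(A,W_l)}\|h_A\|_\infty . \tag{D2}
$$
Summing over $l$, we find $\|\mathsf Th\|_*\le Cr\|h\|_\circ$.

Let $\mathsf T_0$ be the restriction of $\mathsf T$ to the functions $u$ above. We claim that $\mathsf T_0^{-1}$ exists and is bounded by $C$ in the norm $\|\cdot\|_*$.

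*The inverse for large $r$.* We have $(\mathsf Tu_m)_m=u_m$. For $l\ne m$, we have $\|(\mathsf Tu_m)_l\|_\infty\le Ce^{-cr}\|u_m\|_\infty$, for the following reasons.

- If $l<m$, average first over $q_m$ given $q_{<m}$, and use Eq. (B2).
- If $l>m$, Bayes' rule and Eq. (B2) show that conditioning on $q_l$, in addition to the rest of $W_l$, changes the law of $q_{<l}$ by a factor $\exp O(e^{-cr})$.

Together with Eq. (D2), this gives $\|\mathsf T_0-1\|\le Cre^{-cr}$. The right side is at most $\frac12$ once $r$ exceeds a constant $r_0$.

*The inverse for $r\le r_0$.* By Eq. (D1), the matrix of $\mathsf T_0$ in the basis $q_A$ is the covariance matrix of these functions. By Eq. (B4), its entries decay exponentially with distance. We show that it is bounded below.

Write $\partial_lh=(h|_{q_l=1}-h|_{q_l=-1})/2$. For real $u=\sum_A\hat u_Aq_A$, define
$$
\xi_l=\frac{q_l\,\partial_lu}{2\pi(q_l|q_{\ne l})},\qquad v=\sum_l\|\partial_lu\|_\infty^2\ge\sum_A\hat u_A^2 .
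$$
Equations (B2) and (B3) give $\pi(q_l|q_{\neq l})\ge c$. For every $h$, we have $\mathbb E_\pi[\xi_lh]=\mathbb E_\pi[\partial_lu\,\partial_lh]$. Therefore $\xi=\sum_l\xi_l$ has mean zero. Also $\mathbb E_\pi[\xi u]\ge cv$, because each $\partial_lu$ depends on fewer than $2r_0$ parities.

For $|l-m|\ge r$, the function $\xi_m$ depends on $q_l$ only through $\Phi$. Lemma 1 thus gives $\|\partial_l\xi_m\|_\infty\le Ce^{-c|l-m|}\|\partial_mu\|_\infty$, so $\mathbb E_\pi\xi^2\le Cv$. By the Cauchy–Schwarz inequality, $\mathrm{Var}_\pi u\ge cv$, as required.

We now use the Combes–Thomas argument [16]. Conjugation by $\mathrm{diag}(e^{\pm\nu\max A})$ changes the matrix by $O(\nu)$ in operator norm. For a small constant $\nu$, the conjugated inverse is therefore bounded. Hence the entries of $\mathsf T_0^{-1}$ decay exponentially, and $\mathsf T_0^{-1}$ is bounded on $\ell^1$. For $r\le r_0$ this norm is equivalent to $\|\cdot\|_*$, which proves the claim.

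*The nonlinear equation.* For complex $x$ near $x_0$, put
$$
f=\sum_{|I|>r}[\Phi_I(x)-\Phi_I(x_0)] .
$$
Only intervals that contain one of the $j$ couplings contribute. Cauchy's estimate therefore gives $\|f\|_\circ\le C|x-x_0|e^{-cr}$. Since $\mathsf T1=0$, the equation $\mathsf Te^{f+u}=0$ is equivalent to
$$
u=-\mathsf T_0^{-1}\mathsf T\big[f+(e^{f+u}-1-f-u)\big].
$$
Consider the ball $\|u\|_*\le C_1r\|f\|_\circ$, with $C_1$ a large constant. On it, $\|f+u\|_\circ\le Cr^2\|f\|_\circ$. If $r^4\|f\|_\circ$ is small, the right side maps the ball into itself with Lipschitz constant at most $Cr^4\|f\|_\circ$.

Since $r^4e^{-cr}$ is bounded, the map is a contraction for $|x-x_0|<\delta$, with $\delta$ independent of $r$. Its fixed point is a uniform limit of holomorphic iterates, and is thus holomorphic in $x$.

For real $x$, the normalized distribution $\pi e^{f+u}$ is admissible. Its logarithm differs from $\Phi(x)$ by an element of $\mathcal F_r$, so it is the maximizer at $x$. Therefore
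$$
\mathrm{Tr}\,\sigma_r^yX_l=\frac{\mathbb E_\pi[e^{f+u}\omega_q(X_l)]}{\mathbb E_\pi e^{f+u}} .
$$
The right side is holomorphic and bounded for $|x-x_0|<\delta$, because $\|f+u\|_\infty$ is small. The extensions around different $x_0$ agree at real points, and hence on their overlaps. ∎

## Appendix E: Interaction between two distant parities

*Proof of Lemma 5.* We first find one Taylor coefficient of $R_n$, and then deduce a bound at the physical couplings.

*The leading coefficient.* Let $\theta$ be the vector of couplings of the $n$-layer chain, and put $m=n+1$. Consider the $m$ couplings $g_1,J_1,\dots,J_{n-1},g_n$. If any of them vanishes, then $R_n=0$. Moreover, $R_n$ is even in each of them, since its sign is reversed by the particle-number parity on one side of the corresponding link. Near $\theta=0$, therefore,
$$
R_n=\beta^{2m}g_1^2g_n^2\prod_{l<n}J_l^2\;\big[a_m+O(|\theta|)\big]. \tag{E1}
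$$
Only $\ln Z_{++}$ depends on both $g_1$ and $g_n$, so $a_m$ can be computed from it with all $t_l=0$.

To second order in its coupling, an end triplet enters only through $\langle B^\dagger B\rangle$ and $\langle BB^\dagger\rangle$, evaluated with weight $e^{\mu N}$. Their ratio is $e^\mu$, and their sum $\kappa$ lies in $[2,4]$. They are thus $\kappa$ times the values for a single hard-core boson site. We may therefore replace each end triplet by such a site, with coupling $\sqrt\kappa\,g$.

The result is an open XX chain with $m$ bonds. By the Jordan–Wigner transformation, the logarithm of its partition function is $\mathrm{tr}\,\varphi(\mu+\beta h)$. Here $\varphi(z)=\ln(1+e^z)$, and $h$ is the tridiagonal hopping matrix. Exactly $2m$ closed walks of length $2m$ traverse every bond twice. Using the partial-fraction expansion of $\varphi'$, we find
$$
a_m=\kappa^2\frac{\varphi^{(2m)}(\mu)}{(2m-1)!}=-\kappa^2\sum_{k\ \rm odd}(\mu-i\pi k)^{-2m}. \tag{E2}
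$$
Keeping the terms $k=\pm1$, with $\vartheta=2\arctan(\mu/\pi)$, gives
$$
|a_m|=2\kappa^2(\mu^2+\pi^2)^{-m}\big[|\cos m\vartheta|+O(e^{-cm})\big].
$$
If $m|\vartheta|\le1$, then $|\cos m\vartheta|\ge\frac12$. Otherwise, since $\mu$ is bounded,
$$|\cos m\vartheta|+|\cos(m+1)\vartheta|\ge|\sin\vartheta|\ge c/m.$$
So, among any two consecutive integers $m$ above some constant, one satisfies $|a_m|\ge e^{-Cm}$. Choose $n=m-1$ accordingly, with $r<n\le r+j_0$.

*Passage to the physical couplings.* The function
$$D(\theta)=Z_{++}Z_{--}-Z_{+-}Z_{-+}=Z_{+-}Z_{-+}(e^{R_n}-1)$$
is entire. It is bounded by $e^{Cn}$ when all couplings have modulus at most $4$.

Set all couplings equal to $s$. By Eq. (E1) and $|\beta|\ge c$, the coefficient of $s^{2m}$ in $D$ has modulus at least $e^{-Cn}$. Cauchy's estimate gives $|D|\ge e^{-Cn}$ somewhere on $|s|=1$. Apply Eq. (10) on the disc $|s|<2$ with $Q=[\frac12,\frac32]$. This yields a point $\theta_0$ in the cube of physical couplings with $|D(\theta_0)|\ge e^{-Cn}$.

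For any physical $\theta$, apply Eq. (10) again, with $U'=\{0\}$ and $Q=[\frac12,1]$, to obtain
$$
\int_{1/2}^1\big|D\big(\theta_0+s(\theta-\theta_0)\big)\big|\,ds\ge e^{-Cn}.
$$
Now average over $\theta$. For each $s$, the argument of $D$ lies in the physical cube and has density at most $2^{3n}$. Hence $\overline{|D|}\ge e^{-Cn}$. Finally, for real couplings,
$$|R_n|\ge\frac{|D|}{\max(Z_{++}Z_{--},\,Z_{+-}Z_{-+})}\ge e^{-Cn}|D| ,$$
which proves the lemma. ∎
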